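# A short proof that weight aggregation logic is learnable on structures of small degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Bergerem and Schweikardt showed that concepts definable in the weight aggregation logic FOWA₁, over structures of polylogarithmic degree, are agnostically PAC-learnable in polylogarithmic time after pseudo-linear preprocessing. We prove this with one lemma on sums, one induction on formulas and one pigeonhole argument. The proof uses no Feferman–Vaught theorem, no Gaifman normal form and no types. Its only outside tool is Hoeffding's inequality. We also show that the original proof of the preprocessing bound tacitly uses commutativity, and that for arbitrary rings this bound contradicts the randomised Exponential Time Hypothesis.

## 1. Previous work and what is new

Grohe and Ritzert [2] proved that first-order concepts are learnable in polylogarithmic time on structures of polylogarithmic degree. Van Bergerem and Schweikardt [1, Theorem 6.1] extended this to FOWA₁, allowing pseudo-linear preprocessing. They build on the work of Grohe and Schweikardt on counting logic [3].

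Later papers treat integer-valued classifiers [4] and clique-guarded counting [5]. There are also new proofs of rank-preserving locality theorems, for first-order logic [6] and for a logic with sums over finite groups [7]. Both use Feferman–Vaught-style decompositions, and neither covers the aggregation terms of FOWA₁. I know of no proof of the learning theorem by a route other than that of [1].

**The new proof.** We call a locally evaluable formula *short* if it can hold only when its free variables are close together. We show directly that every FOWA₁ formula becomes a Boolean combination of short formulas once some unary and nullary predicates have been precomputed. Precomputation is allowed at every step of the induction, including existential quantifiers. This removes the need for the usual locality theory.

| Task | In [1] | Here |
|---|---|---|
| Quantifiers and finite sums | Feferman–Vaught and Gaifman theorems (4.3–4.6), with the first-order cases taken from the literature | Two cases of Theorem 3 |
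| Aggregation terms | Connected local terms, a second normal form and a layered decomposition (4.9–4.15) | Lemma 2 |
| Hypothesis class | Iterated closure under decomposition, with a termination proof (5.5) | Boolean functions of finitely many short formulas |
| Finding parameters | Types and a composition lemma (5.6, 5.7) | Lemma 4 |

Theorem 3 also gives the Localisation Theorem [1, Theorem 4.7]. The Feferman–Vaught and Gaifman theorems of [1] are neither used nor reproved.

**A correction.** We prove all assertions of [1, Theorem 6.1] for arbitrary abelian groups and rings. The accompanying preprocessing bound is also stated in [1] for arbitrary rings, but its proof needs to reorder products. We prove that bound for abelian groups, commutative rings, finite rings and matrix rings over commutative rings. Section 6 shows that it cannot hold for all rings unless the randomised Exponential Time Hypothesis fails.

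**Credit.** Scattered sets go back to Gaifman [8], and Dreier and Toruńczyk [6] choose them greedily. We mark the balls around the chosen points, which avoids their covering and cluster-counting argument. Replacing numerical tests by unary predicates comes from [3, 1]. Lemma 2 combines inclusion–exclusion, used on low-degree structures in [9], with standard variable elimination [10]. Searching for parameters near the examples is the algorithm of [2].

## 2. The theorem

**Structures.** Fix a finite relational signature and finitely many weight symbols. Each weight symbol $w$ has a positive arity and a *type* $S$, which is an abelian group or a ring with 1. A *weighted structure* $\mathcal A$ is a finite relational structure with universe $A$, together with maps $w\colon A^{\mathrm{ar}(w)}\to S$. The entries of a tuple of non-zero weight must all be equal or all occur in one tuple of some relation.

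Distances refer to the Gaifman graph, which joins two distinct elements if they occur together in a tuple of a relation. We write $N_r(X)$ for the set of elements at distance at most $r$ from a set or tuple $X$. The *diameter* of a tuple is the largest distance between two of its entries, and is 0 for the empty tuple. Thus tuples in relations and tuples of non-zero weight have diameter at most 1.

Let $n=|A|$, and let $d$ be the maximum of 2 and the degree of the Gaifman graph. Then $|N_r(a)|\le d^{r+1}$.

**Logic.** The formulas $\varphi$ and terms $\tau$ of FOWA₁ are given by

$$\varphi ::= x=y \mid R(\bar x)\mid s=w(\bar x)\mid \neg\varphi\mid\varphi\vee\varphi\mid\exists y\,\varphi\mid s=\textstyle\sum w(\bar y).\varphi\mid P(\tau_1,\dots,\tau_m),$$

$$\tau ::= s\mid w(\bar x)\mid\tau+\tau\mid\tau-\tau\mid\tau\cdot\tau\mid\textstyle\sum p.\varphi .$$

Here $s$ is a group or ring element, and $P$ is a predicate on such elements. The expression $p$ is a product of constants and weights $w(\bar z)$ of one type. Multiplication is allowed only in rings. The term $\sum p.\varphi$ binds the variables of $p$, and sums $p$ over all assignments to them that satisfy $\varphi$. There are two restrictions:

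- In a formula $s=\sum w(\bar y).\varphi$, the type of $w$ is finite.
- A formula $P(\tau_1,\dots,\tau_m)$ has at most one free variable.

FOW₁ is the fragment without the term rule $\sum p.\varphi$. A formula is *local* if, for some $\rho$, its truth value at any tuple $\bar a$ is unchanged on passing to the substructure induced on $N_\rho(\bar a)$. A *mark* is a new relation symbol of arity 0 or 1. Adding marks does not change the Gaifman graph.

**Algorithms.** We count steps on a RAM with logarithmic word size. Following [1], group and ring elements are handled by unit-cost oracles for arithmetic, equality and the predicates $P$. An algorithm with *local access* may ask, about elements it has already seen, for their neighbours, their weights and their membership in relations. Preprocessing may also run through $A$. Constants in $O(\cdot)$ depend only on the fixed vocabulary and formulas.

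**Concepts.** Fix tuples of variables $\bar x,\bar y$ of lengths $k,\ell$. A formula $\varphi(\bar x,\bar y)$ and parameters $\bar v\in A^\ell$ define the classifier $A^k\to\{0,1\}$ that sends $\bar a$ to the truth value of $\varphi(\bar a,\bar v)$. Let $\mathcal C(\Phi,\mathcal A)$ be the set of these classifiers with $\varphi\in\Phi$. For a distribution $\mathcal D$ on $A^k\times\{0,1\}$, put
$$\mathrm{err}_{\mathcal D}(h)=\Pr_{(\bar a,b)\sim\mathcal D}(h(\bar a)\ne b).$$
To avoid trivialities, we assume that there is more than one instance ($k\ge1$, $n\ge2$) and at least one example.

**Theorem 1.** *Let $\Phi$ be a set of FOWA₁ formulas $\varphi(\bar x,\bar y)$ that is finite up to equivalence. There are finitely many marks, a finite set $\Phi^*$ of local FOW₁ formulas using them, and for each $\mathcal A$ an expansion $\mathcal A^*$ by these marks, such that the following hold for $\mathcal H=\mathcal C(\Phi^*,\mathcal A^*)$.*

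**(a) Translation.** *For each $\varphi\in\Phi$ there is $\varphi^*\in\Phi^*$ that defines in every $\mathcal A^*$ the relation that $\varphi$ defines in $\mathcal A$. In particular, $\mathcal C(\Phi,\mathcal A)\subseteq\mathcal H$.*

**(b) Exact learning.** *Given $t$ labelled examples, an algorithm finds a hypothesis in $\mathcal H$ consistent with them, or rejects if there is none. It takes time $(\log n+d+t)^{O(1)}$.*

**(c) Agnostic PAC learning.** *There is a constant $K$ such that, for all $\varepsilon,\delta\in(0,1)$ and all $\mathcal D$, an algorithm given $K\lceil\log(n/\delta)/\varepsilon^2\rceil$ independent examples from $\mathcal D$ returns $h\in\mathcal H$ with*
$$\Pr\Big(\mathrm{err}_{\mathcal D}(h)\le\min_{h'\in\mathcal H}\mathrm{err}_{\mathcal D}(h')+\varepsilon\Big)\ge1-\delta .$$
*It takes time $(\log n+d+1/\varepsilon+\log(1/\delta))^{O(1)}$.*

**(d) Access and evaluation.** *Both algorithms use only local access to $\mathcal A^*$ and return a pair in $\Phi^*\times A^\ell$. The returned hypothesis can be evaluated in time $(\log n+d)^{O(1)}$.*

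**(e) Preprocessing.** *$\mathcal A^*$ is computable in $n^{O(1)}$ steps. It is computable in $n\,d^{O(1)}$ steps under the following condition.*

> **(C)** In each term $\sum p.\psi$ that occurs, $p$ has a single factor or its type is a commutative ring.

All examples in [1] satisfy (C). Section 6 extends (e) to finite rings and matrix rings.

**Relation to the statement in [1].** There, $\Phi$ consists of all formulas over finitely many constants and predicates whose quantifier rank, aggregation depth, product length and arithmetic nesting depth are at most $q$.

This set is finite up to equivalence. To see this, induct on the nesting depth of the binders $\exists$ and $\sum$, for all finite sets of free variables at once. A binder binds boundedly many variables, which can be renamed to fixed ones. So, by induction, only finitely many inequivalent expressions begin with a binder. From these and the finitely many atomic expressions, $q$ levels of arithmetic, the predicates and the Boolean connectives produce only finitely many more.

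In both papers, $\Phi^*$ is constructed by the proof.

## 3. Short formulas and sums

A formula is **bounded** if it is built from $\top$, $\bot$ and the atoms
$$x=y,\qquad R(\bar x),\qquad s=w(\bar x),\qquad \mathrm{dist}(x,y)\le r$$
by Boolean connectives and the binders
$$\exists y\in N_r(x)\ \psi\qquad\text{and}\qquad s=\sum_{\bar y\in N_r(x)}w(\bar y).\psi .$$
Here $x$ is not among the variables being bound. In the second binder, $w$ has finite type and every entry of $\bar y$ ranges over $N_r(x)$. Since $\mathrm{dist}(x,y)\le r$ is first-order definable, bounded formulas abbreviate FOW₁ formulas.

A bounded formula can be evaluated at a given tuple in $d^{O(1)}$ steps with local access, by recursion and breadth-first search. It is also local: its value at $\bar a$ is the same in every induced substructure containing $N_\rho(\bar a)$, for a suitable $\rho$. Indeed, $\rho=r$ works for a distance atom, $\rho=0$ works for the other atoms, and each binder adds its radius.

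A bounded formula is **$r$-short** if every tuple of values for its free variables that satisfies it has diameter at most $r$. It is **short** if this holds for some $r$ independent of the structure. A **normal** formula is a Boolean combination of short formulas, which we call its **blocks**.

Write $[\psi]\in\{0,1\}$ for the truth value of $\psi$. Using $[\neg\alpha]=1-[\alpha]$ and $[\alpha\wedge\beta]=[\alpha][\beta]$, we can expand any normal formula as
$$[\psi]=\sum_M\lambda_M[M]. \tag{1}$$
Here $M$ ranges over the conjunctions of blocks of $\psi$, including the empty one, and the $\lambda_M$ are fixed integers.

**Lemma 2.** *Let $\tau=\sum p.\psi$ satisfy (C), with $\psi$ normal. After $n\,d^{O(1)}$ steps of preprocessing, each value of $\tau$ can be computed in $d^{O(1)}$ steps.*

*Proof.* By (1), we may assume that $\psi$ is a conjunction of blocks. Call a function *cheap* if it vanishes on tuples of diameter above some constant, and each of its values can be computed in $d^{O(1)}$ steps. The factors of $p$ and the truth values of the blocks are cheap. So
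$$\tau=\sum_{y_1\in A}\cdots\sum_{y_m\in A}\ \prod_i f_i$$
with all $f_i$ cheap. Let $r$ be a common diameter bound for them.

We remove the innermost sum. Pull out the factors that do not contain $y_m$, and let $g$ be the sum over $y_m$ of the product of the others.

- If $g$ has no variables, compute it once, in $n\,d^{O(1)}$ steps, and store it.
- Otherwise, in a non-zero summand every variable of $g$ is within distance $r$ of $y_m$. So $g$ vanishes on tuples of diameter above $2r$. To evaluate $g$, pick one of its variables $z$ and let $y_m$ range over $N_r(z)$.

In both cases $g$ is cheap. After $m$ rounds, $\tau$ is a product of cheap functions.

The regrouping is valid in a commutative ring. It is also valid when $p$ has a single factor. In that case there is always exactly one $S$-valued factor, it contains all remaining summation variables, and the other factors are 0 or 1. ∎

## 4. The normal form

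**Theorem 3.** *For every FOWA₁ formula $\varphi$ there is a normal formula $\varphi^*$, with finitely many marks and no new free variables, such that in every $\mathcal A$ the marks can be interpreted so that $\varphi$ and $\varphi^*$ agree on all tuples. The interpretation is computable in $n^{O(1)}$ steps, and in $n\,d^{O(1)}$ steps under (C).*

*Proof.* We induct on $\varphi$, always using fresh marks. In each case the maximal proper subformulas, including those inside terms, have already been made normal, and their marks have been computed.

**Atoms and connectives.** The atoms $x=y$, $R(\bar x)$, and $s=w(\bar x)$ with $s\neq0$ are short. So is the negation of $0=w(\bar x)$. Normal formulas are closed under Boolean connectives.

**Predicates.** The formula $P(\tau_1,\dots,\tau_m)$ has at most one free variable, so we replace it by a mark. Each $\tau_i$ is an arithmetic combination of constants, weights and terms $\sum p.\psi$ with $\psi$ normal. Under (C), Lemma 2 therefore computes the mark in $n\,d^{O(1)}$ steps. Without (C), we evaluate the sums directly in $n^{O(1)}$ steps.

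**Finite sums.** Let $\varphi$ be $s=\sum w(\bar y).\psi$, where $w$ has finite type $S$ and the blocks of $\psi$ are $r$-short. Split each $M$ in (1) as $M'\wedge M''$, where $M''$ collects the blocks with a free variable in $\bar y$. Then
$$\sum w(\bar y).\psi=\sum_M\lambda_M\,[M']\,g_M,\qquad\text{where } g_M=\sum w(\bar y).M''.$$
Since $S$ is finite, $\varphi$ is a Boolean combination of the formulas $M'$ and the statements $u=g_M$ for $u\in S\setminus\{0\}$. It remains to express each such statement by a short formula.

If $g_M$ has no free variable, use a nullary mark, computed by Lemma 2. Otherwise let $x$ be a free variable of $g_M$. In a non-zero summand, $\bar y$ has diameter at most 1, and every free variable of $g_M$ is within distance $r$ of an entry of $\bar y$. Hence $u=g_M$ is equivalent to
$$u=\sum_{\bar y\in N_{r+1}(x)}w(\bar y).M'',$$
and this formula is $(2r+1)$-short because $u\ne0$.

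**Existential quantifiers.** Let $\varphi=\exists y\,\psi$ have free variables $\bar x=(x_1,\dots,x_m)$, where $m\ge0$. Put $\psi$ in disjunctive normal form over its blocks, distribute $\exists y$ over the disjunction, and pull out the literals in which $y$ is not free. This reduces us to the case where $y$ is free in every block of $\psi$.

Let all these blocks be $r$-short. For $I\subseteq\{1,\dots,m\}$, obtain $\psi_I$ from $\psi$ by replacing with $\bot$ every block that has a free variable $x_j$ with $j\notin I$. By shortness,
$$\psi\iff\psi_I\qquad\text{whenever }\mathrm{dist}(y,x_j)>r\text{ for all }j\notin I. \tag{2}$$

The formula $\psi_\emptyset$ has no free variable other than $y$. Compute the set $Y\subseteq A$ that it defines. Greedily choose $c_1,\dots,c_\mu\in Y$ at pairwise distance greater than $2r$, stopping when $\mu=m+1$ or when no further element can be added. This takes $n\,d^{O(1)}$ steps. We claim that, for all values of $\bar x$,
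$$\exists y\,\psi\iff\big(\text{some }c_j\text{ lies outside }N_r(\bar x)\big)\ \vee\ \bigvee_{i=1}^m\exists y\in N_{3r}(x_i)\ \psi. \tag{3}$$

If some $c_j$ lies outside $N_r(\bar x)$, it is a witness by (2), so both sides hold. Suppose instead that all $c_j$ lie in $N_r(\bar x)$. Each ball $N_r(x_i)$ contains at most one of them, so $\mu\le m$. The greedy process therefore stopped because every element of $Y$ is within distance $2r$ of some $c_j$. Thus $Y\subseteq N_{3r}(\bar x)$. By (2), every witness lies in $N_r(\bar x)$ or in $Y$, and hence in $N_{3r}(\bar x)$. This proves (3).

It remains to write the right side of (3) as a normal formula. For $j\le m+1$, let a nullary mark $E_j$ record whether $j\le\mu$. Let a unary mark $C_j$ denote $N_r(c_j)$, or the empty set if $j>\mu$. The first disjunct of (3) is then
$$\bigvee_{j=1}^{m+1}\Big(E_j()\wedge\bigwedge_{i=1}^m\neg C_j(x_i)\Big).$$
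For the disjunct with index $i$, distinguish cases according to the set $I$ of indices $j$ with $\mathrm{dist}(x_i,x_j)\le4r$. By (2) and the triangle inequality, that disjunct is equivalent to
$$\bigvee_{I\ni i}\Bigg(\bigwedge_{j\notin I}\neg\big(\mathrm{dist}(x_i,x_j)\le4r\big)\ \wedge\ \Big\{\bigwedge_{j\in I}\mathrm{dist}(x_i,x_j)\le4r\ \wedge\ \exists y\in N_{3r}(x_i)\ \psi_I\Big\}\Bigg).$$
The distance atoms are short. The formula in braces has only the $x_j$ with $j\in I$ free, so it is $8r$-short. ∎

## 5. Proof of Theorem 1

Apply Theorem 3 to one formula from each equivalence class of $\Phi$, and let $\mathcal A^*$ carry all the resulting marks. Let $B$ be the finite set of all blocks of the resulting formulas, and choose $r\ge1$ so that they are all $r$-short. Let $\Phi^*$ contain one formula for each Boolean function of the blocks in $B$.

The set $\Phi^*$ is finite. Its formulas are bounded, so they are local and can be evaluated in $d^{O(1)}$ steps with local access. This gives (a), (e) and the evaluation bound in (d).

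**Lemma 4.** *Let $\emptyset\ne X\subseteq A$. Every $h\in\mathcal H$ agrees on $X^k$ with a hypothesis in $\mathcal H$ whose parameters all lie in $N_{\ell r}(X)$.*

*Proof.* Let $h$ be given by $\chi\in\Phi^*$ and $\bar v\in A^\ell$. One of the $\ell+1$ disjoint layers
$$N_{(i+1)r}(X)\setminus N_{ir}(X),\qquad i=0,\dots,\ell,$$
contains no parameter. Fix such an $i$. Call a parameter *near* if it lies in $N_{ir}(X)$, and *far* otherwise. Each far parameter has distance greater than $r$ from $X$ and from every near parameter.

Let $\bar x$ range over $X^k$, and consider a block that mentions a far parameter. If it also mentions a near parameter or a variable of $\bar x$, it is false, by shortness. Otherwise it does not depend on $\bar x$. In both cases its truth value is constant.

Substitute these constants into $\chi$. The result is again a Boolean function of $B$, and it does not depend on the far parameters. Replace them by any element of $X$. ∎

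**The learner.** Given $t$ examples, let $X$ be the set of the at most $kt$ elements occurring in them. Compute $V=N_{\ell r}(X)$ by breadth-first search. Try every pair in $\Phi^*\times V^\ell$, and return one that misclassifies the fewest examples.

Since $|V|\le kt\,d^{\ell r+1}$, this takes $(t+d)^{O(1)}$ steps and uses only local access. Counting bit operations instead gives $(\log n+d+t)^{O(1)}$. By Lemma 4, the result minimises the training error over all of $\mathcal H$. Rejecting when this minimum is positive proves (b).

For (c), we use Hoeffding's inequality [11]. It says that the mean of $t$ independent, identically distributed 0/1 variables differs from its expectation by more than $\eta$ with probability at most $2e^{-2t\eta^2}$.

Take $\eta=\varepsilon/2$ and a union bound over the at most $|\Phi^*|n^\ell$ hypotheses. If
$$t\ge 2\varepsilon^{-2}\ln\big(2|\Phi^*|n^\ell/\delta\big),$$
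then with probability at least $1-\delta$, every $h\in\mathcal H$ has training error rate within $\varepsilon/2$ of $\mathrm{err}_{\mathcal D}(h)$. In that event, a minimiser of the training error is within $\varepsilon$ of optimal.

The choice $t=K\lceil\log(n/\delta)/\varepsilon^2\rceil$ meets this bound for a suitable constant $K$, and gives the stated running time. This proves (c) and the rest of (d), completing the proof of Theorem 1. ∎

## 6. Preprocessing over noncommutative rings

This section is not needed for the proof above. It explains condition (C), which affects only the preprocessing time.

**Finite rings and matrix rings.** Lemma 2, and hence the bound $n\,d^{O(1)}$, also holds for every finite ring. Write each factor $f$ of $p$ as $\sum_{s\ne0}s\,[f=s]$ and multiply out. The indicators are cheap and take values in the centre of the ring. So the constants move outside the summation, and the proof of Lemma 2 applies to what remains.

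The same argument works for matrices of fixed size over a commutative ring, given by their entries. In that case, expand each factor in matrix units.

**The gap in [1].** Case 2 in the proof of [1, Lemma 4.11] sums an interleaved product $p'_1p''_1\cdots p'_jp''_j$ over two independent groups of variables. It replaces this sum by the product of the sums of the factors. That is valid for $j=1$, which can be arranged in a commutative ring. It fails for $j=2$, since in general
$$\sum_{x,y}u(x)v(y)u(x)v(y)\ne\Big(\sum_x u(x)\sum_y v(y)\Big)^2 .$$

The next proposition shows that no repair should be expected. It uses matrix substitution, a standard device in noncommutative circuit complexity (see [12]), and the known reduction from detecting cliques to counting them modulo 2 (see [13]).

**Proposition 5.** *Suppose that the bound $n\,d^{O(1)}$ in Theorem 3, or in [1, Theorem 4.7], held for all rings, with ring elements handled through the oracles. Then, for every fixed $\kappa\ge2$, a randomised algorithm could detect $\kappa$-cliques in $n$-vertex graphs in time $O(n^4)$.*

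*Proof.* Let $S$ be the ring of $\mathbb N\times\mathbb N$ matrices over $\mathbb F_2$ spanned by the identity and the matrix units $e_{ab}$. Given a graph $G$ on $\{1,\dots,n\}$, take the structure with this universe, no relations, and the unary weights
$$u(a)=\sum_{b>a,\ ab\in E(G)}e_{0b},\qquad v(b)=e_{b0}.$$
Then $u(a)v(b)=e_{00}$ if $a<b$ and $ab$ is an edge, and $u(a)v(b)=0$ otherwise. So the term
$$\sum\Big(\prod_{1\le i<j\le\kappa}u(y_i)\cdot v(y_j)\Big).\top$$
equals $e_{00}$ times the number of $\kappa$-cliques of $G$. Applying the predicate "is non-zero" gives a FOWA₁ sentence that holds exactly when this number is odd.

By assumption, we can compute the marks and decide this sentence in $O(n)$ steps. Every ring element that arises is generated by the input weights and the algorithm's finitely many constants. It is therefore a multiple of the identity plus a matrix supported on a fixed $O(n)\times O(n)$ block. Each oracle call can thus be simulated in time $O(n^3)$, and we obtain the parity of the number of $\kappa$-cliques in time $O(n^4)$.

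To detect a clique, keep each vertex independently with probability $1/2$ and compute this parity. It is a multilinear polynomial over $\mathbb F_2$ in the coin flips, with one monomial for each $\kappa$-clique. If there is no such clique, it is zero. If $Q$ is such a clique, fix the coins outside $Q$ arbitrarily. The monomial of $Q$ survives, so at least one of the $2^\kappa$ outcomes on $Q$ gives the value 1. Hence $O(2^\kappa)$ repetitions suffice. ∎

The conclusion of Proposition 5 contradicts the randomised Exponential Time Hypothesis. That hypothesis implies that, for some $\gamma>0$, 3-colourability of $N$-vertex graphs has no randomised $O(2^{\gamma N})$ algorithm [14]. But one can split the vertices into $\kappa$ nearly equal groups and look for $\kappa$ pairwise compatible proper colourings, one for each group. This is a $\kappa$-clique problem on $O(3^{N/\kappa})$ vertices. It would be solvable in time $O(3^{4N/\kappa})$ for every $\kappa$.
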